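# Optical Spectra of Doped Charge-Ordered Spinless Fermions in High Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the zero-temperature optical conductivity of spinless fermions with strong nearest-neighbor repulsion $V$ on hypercubic lattices of sufficiently high, finite dimension $d$. The result is rigorous, holds in the thermodynamic limit, and covers every doping between the charge-ordered state and quarter filling. The ground-state energy is $-t$ per doped hole, where $t$ is the transfer integral. A single line at $\omega=2t$, far below the charge gap, exhausts the optical sum rule. As $V\to\infty$, the relative errors and the Drude fraction are smaller than any power of $1/d$. This reverses the behavior found numerically in one and two dimensions, where little weight appears below $V$ and the Drude peak dominates near quarter filling. Charge degrees of freedom alone can therefore make the low-energy response almost entirely incoherent. The proof does not reach $d=3$.

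---

In the ferromagnetic metallic phase of the perovskite manganites, the optical conductivity consists of a weak Drude peak and an incoherent band extending to about 1 eV [1]. The band survives when the spins are fully polarized, so it cannot be ascribed to spin scattering. Most explanations invoke the degeneracy of the $e_g$ orbitals, sometimes together with lattice distortions [2–5]. The nearby charge-ordered phase raises a simpler question: how much incoherent absorption can the intersite Coulomb repulsion produce by itself?

Ishihara and Nagaosa [6] examined this question by diagonalizing the spinless fermion model on a 16-site ring and a $4\times4$ cluster. They found no appreciable absorption at $0<\omega<V$, and near quarter filling the Drude peak carried almost the whole sum rule. They attributed this to the absence of any degree of freedom other than charge, and expected the conclusion to extend beyond their clusters.

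Several limits of the model are understood. The chain at $V=\infty$ maps onto free fermions [7], and the conductivity of the gapped half-filled chain has an exact series representation [8]. On the square lattice at $V=\infty$, Mila [9] observed that holes gain kinetic energy by forming fluctuating antiphase walls. Henley and Zhang [10] gave numerical evidence that these walls are stable against phase separation. High dimensions have been treated with the scaling $t\propto d^{-1/2}$, $V\propto d^{-1}$. There Hartree theory becomes exact, and scattering in the homogeneous phase enters only at order $1/d$ [11,12]. To our knowledge, neither the energy nor the optical spectrum has been rigorously determined at strong coupling and finite doping for any $d>1$.

In this letter, we determine both for large $d$. We prove an operator inequality which forces almost all mobile fermions to resonate on isolated bonds, and we deduce the spectrum from it. No assumption is made about the order or homogeneity of the ground state.

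We consider $N$ fermions on the periodic hypercubic lattice with even side $L$, $N_L=L^d$ sites and coordination number $z=2d$. For a bond $b=(x,y)$ with $y=x+e_\alpha$, let
$$\tau_b=c_y^\dagger c_x+c_x^\dagger c_y,\qquad j_b=i(c_y^\dagger c_x-c_x^\dagger c_y).$$
The Hamiltonian and the current are
$$H=T+VB,\qquad T=-t\sum_b\tau_b,\qquad B=\sum_{\langle xy\rangle}n_xn_y,\qquad J_\alpha=t\sum_{b\parallel e_\alpha}j_b. \tag{1}$$
This is the model of Ref. [6], since the sign of $t$ can be gauged away. We take $t>0$. The doping is $\delta=|1/2-N/N_L|$.

For a ground state $\psi$ with energy $E_0$, the regular part of the conductivity, averaged over the axes and with $e=1$, is
$$\sigma^{reg}(\omega)=\frac{\pi}{dN_L}\sum_\alpha\sum_{E_\nu>E_0}\frac{|\langle\nu|J_\alpha|\psi\rangle|^2}{E_\nu-E_0}\,\delta(\omega-E_\nu+E_0). \tag{2}$$
The total weight, the incoherent weight in a set $I$ of positive frequencies, and the Drude weight are
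$$f=\frac{\pi\langle-T\rangle}{dN_L},\qquad w(I)=2\int_I\sigma^{reg}(\omega)\,d\omega,\qquad D=f-w\big((0,\infty)\big). \tag{3}$$

**Theorem.** *There are absolute constants $c,C,d_0>0$ with the following property. Suppose that*
$$d\ge d_0,\qquad e^{-cd^{1/5}}\le\varepsilon\le\tfrac12,\qquad 0<\delta\le\tfrac14,\qquad \min(L,V/t)\ge\Big(\frac{d}{\varepsilon\delta}\Big)^{C}.$$
*Put $I_\varepsilon=[(2-\varepsilon)t,(2+\varepsilon)t]$. Then every ground state satisfies*
$$|E_0/N_L+t\delta|\le\varepsilon t\delta,\qquad |f-\pi t\delta/d|\le\varepsilon f, \tag{4}$$
$$|w(I_\varepsilon)-f|\le\varepsilon f,\qquad w\big([\varepsilon t,\infty)\setminus I_\varepsilon\big)\le\varepsilon f,\qquad D\le\varepsilon f. \tag{5}$$

The bounds are uniform in $L$, so the thermodynamic limit may be taken at fixed $V$.

In the proof we set $t=1$. By particle-hole symmetry we assume $N<N_L/2$, and we write $h=N_L/2-N$ for the number of holes. Distances are graph distances, and $C$ denotes absolute constants that may change from line to line.

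We begin with a trial state, which also displays the mechanism. Let $\ell=\lceil N/L^{d-1}\rceil$, so that $L/4\le\ell\le L/2$. Divide the first axis into $2\ell$ consecutive intervals of length one or two. Call a row parallel to this axis even or odd according to the sum of its transverse coordinates, and assign the intervals alternately to all even and all odd rows. In each row, place one fermion in each assigned interval, using the bonding orbital when the length is two.

No two fermions can be adjacent in this state. There are $L-2\ell$ intervals of length two, so its energy is $-(L-2\ell)L^{d-1}/2$. Removing the fewer than $L^{d-1}$ excess fermions costs at most one unit each. Hence
$$E_0\le-h+2N_L/L. \tag{6}$$

Each interval of length two is an antiphase wall in which one set of rows is frozen while the other resonates. A similar freezing of one sublattice occurs for classical height functions in high dimensions [13]. The line at $2t$ is the bonding-antibonding transition of the resonating fermions.

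Next we show that every state of comparable energy has this local structure. Let $\mathcal H_0=\ker B$. It is spanned by the hard-core configurations, those with no adjacent fermions. In such a configuration we use the following terms.

- The *level* of an empty site is its number of occupied neighbors.
- A *move* is a hop $x\to y$ that preserves the hard-core condition. We call $x$ its source and $y$ its target. Moves correspond one-to-one to their targets, which are the sites of level 1.
- A move is a *dimer* if every neighbor of $x$ or $y$, other than $x$ and $y$, has level at least 4.

Let $R$ be the diagonal operator counting the moves that are not dimers.

**Proposition.** *Let $\kappa=4^{\,6-z^{1/5}/16}$. For $z$ sufficiently large, even $L\ge6$, and any particle number,*
$$\langle T\rangle+(1+\kappa)h\ \ge\ \frac{\langle R\rangle}{Cz} \tag{7}$$
*in every state of $\mathcal H_0$.*

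To prove this, we note that exactly $zN_L/2-zN=zh$ bonds have both ends empty. Consequently at most $4h$ empty sites have level $\le z/2$. In particular, there are at most $4h$ moves.

Fix a normalized $\phi\in\mathcal H_0$. All mean values in the proof of (7) refer to its distribution of configurations. Write a move as $m=(\xi;x\to y)$, where $\xi$ is the configuration of the other $N-1$ fermions, and let $\bar m$ be the reverse move. Define
$$\phi_x(\xi)=\langle\xi|c_x|\phi\rangle,\qquad p_m=|\phi_x(\xi)|^2,\qquad q_m=|\phi_x(\xi)-\phi_y(\xi)|^2.$$
Then $p_m$ is the probability of the initial configuration of $m$, and
$$\langle-T\rangle=\sum_m{\rm Re}\,\overline{\phi_y(\xi)}\phi_x(\xi),\qquad p_m\le2p_{\bar m}+2q_m. \tag{8}$$

A site $x$ is *available* in $\xi$ if it and all its neighbors are empty. For such a site, let $r(x,\xi)$ be the number of its neighbors that have level at most 1 in $\xi$. We use a threshold $K\in[z^{7/10},z^{4/5}]$, to be chosen in step (iv). An available site is *heavy* if $r>K$ and *light* otherwise.

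A move is *good* if both ends are light in $\xi$. The reverse of a good move is good. In the initial configuration of a good move, each end has at most $K$ neighbors of level 1. In particular, each fermion has at most $K$ good moves.

An empty site is *active* if it is the target of a good move, and *passive* otherwise. Let $G$ be the mean number of active sites, and $P_j$ the mean number of passive sites of level $j$. Put
$$X=P_0+P_1+P_2,\qquad \mathcal E=\sum_{m\ {\rm good}}q_m.$$
Equation (8) gives
$$\langle-T\rangle=G-\mathcal E/2+\Gamma_{hh}+\Gamma_{hl}, \tag{9}$$
where $\Gamma_{hh}$ and $\Gamma_{hl}$ collect the moves with two heavy ends and one heavy end, respectively. We estimate these terms in five steps.

*(i) Each good move requires about one hole.* Call a bond passive if both its ends are passive. Its *load* $\lambda\le z-2$ is the number of good moves carried by its $z-2$ translates by a transverse unit vector. Define
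$$W=\frac1z\Big\langle\sum_{\text{passive bonds}}\Big(1-\frac{\lambda}{z-2}\Big)\Big\rangle\ge0.$$
Let $M_1$ be the mean number of pairs consisting of a good move and a level-1 neighbor of its target. Define $M_2$ in the same way, using the level-1 neighbors of the source other than the target.

An active site has $z-1$ empty neighbors. The mean number of empty bonds with an active end is therefore at least $(z-1)G-M_1/2$. All $z-2$ transverse translates of a bond carrying a move are empty, so the mean total load on passive bonds is at least $(z-2)G-M_1-M_2$. Counting both kinds of empty bonds gives
$$zh\ge zG+zW-\frac{M_1}{2}-\frac{M_1+M_2}{z-2}. \tag{10}$$

After the move, a site counted in $M_1$ has level 2 and is adjacent to the source of the reverse move. A level-2 site is adjacent to the sources of at most $2K$ good moves. A site counted in $M_2$ acquires level 0 and is adjacent to the target of the reverse move. Any site is adjacent to at most $z$ targets. Each good move occurs in at most $K$ pairs of either kind, so (8) gives
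$$M_1\le4KP_2+2K\mathcal E,\qquad M_2\le2zP_0+2K\mathcal E. \tag{11}$$
Substitution in (10) yields
$$G\le h-W+Cz^{-1/5}(X+\mathcal E). \tag{12}$$

*(ii) Passive sites of low level are costly.* Let $j_0=\lfloor z/(16K)\rfloor$, and consider a passive site $v$ of level $j<j_0$.

Suppose first that $v$ has at most $z/2$ active neighbors. It then belongs to at least $z/2-j$ passive bonds. A move contributing to their load has one end adjacent to $v$, and it contributes to only one of them. Their total load is thus at most $z/2+jK\le z-2$. The sum of $1-\lambda/(z-2)$ over these bonds is at least $z/2-j-1\ge z/4$. If $P_j'$ is the mean number of such sites, it follows that $\sum_{j<j_0}P_j'\le8W$.

Suppose instead that $v$ has more than $z/2$ active neighbors. A good move into one of them raises the level of $v$ to $j+1$, and $v$ remains passive. This is clear for $j\ge1$. For $j=0$ it holds because $r(v,\xi)>z/2>K$.

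Let $\nu_j(m)$ be the number of level-$j$ sites of this second kind adjacent to the target of $m$, so that $\sum_j\nu_j(m)\le z$. A site of level $j+1$ is adjacent to the sources of at most $(j+1)K$ good moves. By (8),
$$\frac z2(P_j-P_j')\le\sum_{m\ \rm good}\nu_j(m)p_m\le2(j+1)KP_{j+1}+2\sum_{m\ \rm good}\nu_j(m)q_m.$$
Since $(j+1)K\le z/16$, we obtain
$$P_j\le P_j'+\frac4z\sum_{m\ \rm good}\nu_j(m)q_m+\frac14P_{j+1}.$$
We iterate this up to $j_0$ and use $P_{j_0}\le4h$ and $j_0\ge z^{1/5}/16-1$. The result is
$$P_j\le8W+4\mathcal E+\kappa h/4\qquad(0\le j\le3). \tag{13}$$

*(iii) The Pauli principle suppresses hopping between heavy sites.* Let $g_x$ project onto the configurations in which $x$ is available and heavy. Put
$$\tilde c_x=g_xc_x,\qquad N_h=\sum_x\|\tilde c_x\phi\|^2.$$
A fermion on a heavy site has more than $K$ neighbors of level 1 or 2, and all of them are passive. Hence
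$$N_h\le(P_1+2P_2)/K\le2X/K. \tag{14}$$

Let $\tilde c(k)$ be the normalized Fourier transform of $\tilde c_x$, and set $\gamma(k)=\|\tilde c(k)\phi\|^2$. Then
$$\sum_k\gamma(k)=N_h,\qquad \Gamma_{hh}=\sum_k\beta(k)\gamma(k),\qquad \beta(k)=2\sum_\alpha\cos k_\alpha.$$
The projector $g_x$ is diagonal and involves only sites within distance 2 of $x$. There are at most $z^2$ such sites, and $\{\tilde c_x^\dagger,\tilde c_y\}=0$ for all other $y$. Also $\sum_x\|\tilde c_x^\dagger\phi\|^2\le P_0$. The Schwarz inequality therefore gives
$$\gamma(k)\le\langle\{\tilde c(k)^\dagger,\tilde c(k)\}\rangle\le z^2(N_h+P_0)/N_L.$$

For uniformly chosen $k$, the $d$ terms of $\beta(k)$ are independent, have mean zero, and lie in $[-2,2]$. Hoeffding's inequality [14] bounds the fraction of momenta with $\beta(k)>s$ by $e^{-s^2/4z}$. (The scarcity of states near the band edge is also used in the large-$d$ analysis of the $t$-$J$ model [15].) Taking $s=z^{3/5}$, we find
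$$\Gamma_{hh}\le z^{3/5}N_h+z^3e^{-z^{1/5}/4}(N_h+P_0)\le Cz^{-1/10}X. \tag{15}$$

*(iv) A suitable threshold suppresses hopping between light and heavy sites.* For $y$ heavy in $\xi$, let $l(y,\xi)$ be its number of light available neighbors. Two applications of the Schwarz inequality give
$$|\Gamma_{hl}|\le2N_h^{1/2}\Big(\sum_{m:\ x\ \rm light,\ y\ heavy}l(y,\xi)\,p_m\Big)^{1/2}.$$
In the initial configuration of such a move, $y$ is passive and has level 1. The other $l(y,\xi)-1$ light available neighbors of $y$ have level 0, and each has at most $K$ neighbors of level 1.

Let $\mu(v)$ be the number of level-1 neighbors of $v$. The sum in parentheses is then at most $P_1+KQ(K)$, where
$$Q(K)=\Big\langle\sum_{v\ \text{of level }0}\frac{\mu(v)}K\,\mathbf 1[\mu(v)\le K]\Big\rangle.$$
Neither $\mu$ nor $P_0$ depends on $K$. Summing a geometric series shows that the sum of $Q(K)$ over all powers of two is at most $2P_0$. We may therefore choose a power of two $K\in[z^{7/10},z^{4/5}]$ with $Q(K)\le CP_0/\log z$. Together with (14), this gives
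$$|\Gamma_{hl}|\le CX/\sqrt{\log z}. \tag{16}$$

*(v) Combination of the estimates.* For large $z$, Eqs. (9), (12), (15) and (16) imply
$$\langle T\rangle+h\ge W+\mathcal E/2-(X+\mathcal E)/100.$$
By (13), $X\le24W+12\mathcal E+\kappa h$. Hence
$$\langle T\rangle+(1+\kappa)h\ge(W+\mathcal E+\kappa h)/4.$$
If a move is not a dimer, then either it is not good, or one of its ends is adjacent to another site of level at most 3. Using (11) and (13), we get
$$\langle R\rangle\le P_1+M_1+M_2+(z+3K)(P_0+P_2+P_3)\le Cz(W+\mathcal E+\kappa h).$$
This proves the Proposition. ∎

We now return to a ground state $\psi$ at finite $V$, to which $\langle\cdot\rangle$ refers from here on. Call an operator *extensive* if it is the sum of all translates of a number-conserving operator with norm at most $z^C$ and support diameter at most $C$. Commutators of extensive operators are extensive.

Equation (6) and $\|T\|\le dN_L$ give $\langle B\rangle\le zN_L/V$. We construct a hard-core state by deleting every fermion that has an occupied neighbor. Let $\chi_S$ project onto the configurations in which the set of such fermions is $S$, and put
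$$\rho=\sum_Sc_S\chi_S|\psi\rangle\langle\psi|\chi_Sc_S^\dagger,\qquad c_S=\prod_{x\in S}c_x.$$
This is a density matrix on $\mathcal H_0$. The mean number of deleted fermions is at most $2\langle B\rangle$.

Let $o$ be a local number-conserving operator, and let $p$ be the probability that $S$ comes within distance 1 of its support. Among the sets $S$ that stay farther away, $o$ cannot connect two different ones, and it commutes with $c_S$. Thus $|\langle o\rangle-{\rm Tr}\rho o|\le3\|o\|\sqrt p$. Summing over translates and using the Schwarz inequality gives
$$|\langle O\rangle-{\rm Tr}\rho O|\le z^CN_LV^{-1/2} \tag{17}$$
for every extensive $O$.

Put $\theta=L^{-1}+V^{-1/2}$. The hypotheses ensure $\theta\le\delta$. We apply (7) in each particle-number sector of $\rho$, and use $\langle T\rangle\le E_0$, (6) and (17). This yields
$${\rm Tr}\rho R+|\langle T\rangle+h|+|E_0+h|\le z^C(\kappa+\theta/\delta)h. \tag{18}$$
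Below, $\Delta=z^C(\kappa+\theta/\delta)^{1/2}$, with $C$ large enough to cover all the estimates. Choosing the constants in the Theorem suitably makes $\Delta$ smaller than any prescribed constant times $\varepsilon^5$. In particular, (4) follows from (18).

Next we examine the current. Any extensive operator decomposes as $O=\sum_sO^s$ with $[B,O^s]=sO^s$, where $s$ takes at most $z^C$ integer values. We use the same notation for local operators. On a hard-core configuration, $\tau_b^0$ and $j_b^0$ act as $\tau_b$ and $j_b$ if $b$ carries a move, and they vanish otherwise. For $b\parallel e_\alpha$, define the Hermitian local operators
$$A_b=[T^0,[T^0,j_b^0]]-4j_b^0,\qquad A_b'=[J_\alpha^0,[T^0,j_b^0]]-4\tau_b^0.$$
Only bonds within distance 4 of $b$ contribute to these commutators.

We claim that $A_b$ and $A_b'$ annihilate every hard-core configuration in which all moves within that distance are dimers. By definition, a dimer neither shares a site with another move nor is adjacent to one. Hopping along a dimer changes the levels of the surrounding sites by one, so these levels are still at least 2 after two hops. The set of bonds carrying moves is therefore the same when each of the three factors in a double commutator acts.

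The commutators can thus be evaluated with unconstrained operators on a fixed family of disjoint bonds. Operators on different bonds of this family commute. On a single bond,
$$[\tau_b,[\tau_b,j_b]]=4j_b,\qquad [j_b,[j_b,\tau_b]]=4\tau_b.$$
This proves the claim. Consequently
$$\sum_b\big({\rm Tr}\rho A_b^2+|{\rm Tr}\rho A_b'|\big)\le z^C\,{\rm Tr}\rho R. \tag{19}$$

Let $\Omega=H-E_0\ge0$ on the $N$-particle space. If an extensive Hermitian operator $O$ commutes with $B$, then (17) gives
$$\|\Omega^{1/2}O\psi\|^2=\tfrac12\langle[O,[T,O]]\rangle=\tfrac12{\rm Tr}\rho[O,[T^0,O]]+\mathcal O(z^CN_LV^{-1/2}). \tag{20}$$

We apply this to $J_\alpha^0$ and to $A_\alpha=\sum_{b\parallel e_\alpha}A_b$. For $A_\alpha$, the double commutator is a sum of products of three nearby local operators. Each product has a factor $A_b$ at one end, and a factor $A_{b'}$ or $\tau_{b'}^0$ at the other. The sum $\sum_b{\rm Tr}\rho(\tau_b^0)^2$ is the mean number of moves, which is at most $z^Ch$. The Schwarz inequality and (19) therefore bound the trace by $z^C(h\,{\rm Tr}\rho R)^{1/2}$.

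Writing $\Phi_\alpha=\Omega^{1/2}J_\alpha^0\psi$, we conclude from (18)–(20) that
$$\Big|\sum_\alpha\|\Phi_\alpha\|^2-2h\Big|\le\Delta h,\qquad \sum_\alpha\|\Omega^{1/2}A_\alpha\psi\|^2\le\Delta h. \tag{21}$$

It remains to control transitions that change $B$. We use the first-order generator of the usual strong-coupling transformation [16], keeping the remainder exactly. For extensive $O$, set $\hat O=\sum_{s\ne0}O^s/s$. Since $[H,\hat O]=V(O-O^0)+[T,\hat O]$,
$$O\psi=O^0\psi+\Omega u+u',\qquad u=\hat O\psi/V,\qquad u'=-[T,\hat O]\psi/V. \tag{22}$$
Every extensive $Y$ satisfies $\|\Omega^{1/2}Y\psi\|^2\le\langle[Y^\dagger,[H,Y]]\rangle\le z^CVN_L$. Hence
$$\|\Omega^{1/2}u\|^2+\|\Omega^{1/2}u'\|^2\le z^CN_L/V. \tag{23}$$

Both $J_\alpha^0$ and $[T^0,J_\alpha^0]$ commute with $B$. Applying (22) to $[T,J_\alpha^0]$ and then to $[T,[T^0,J_\alpha^0]]$ gives
$$(\Omega^2-4)J_\alpha^0\psi=A_\alpha\psi+u_0+\Omega u_1+\Omega^2u_2,$$
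where each $u_i$ obeys a bound of the form (23). With (21), this implies
$$\sum_\alpha\Big\|\frac{\Omega^2-4}{(1+\Omega)^2}\,\Phi_\alpha\Big\|^2\le C\Delta h. \tag{24}$$

Let $0<a\le\varepsilon$. For $\omega\ge0$ outside $I_a$, we have $|\omega^2-4|\ge a(1+\omega)^2/4$. The parts of the $\Phi_\alpha$ with excitation energy outside $I_a$ thus have total squared norm at most $Ca^{-2}\Delta h$.

By (2) and (3),
$$\frac{dN_L}{2\pi}\,w(I)=\sum_\alpha\|\mathbf 1_I(\Omega)\,\Omega^{-1/2}J_\alpha\psi\|^2.$$
We apply (22) once more, now to $J_\alpha$. On the subspace $\Omega\ge a$, the vectors $\Omega^{-1/2}J_\alpha\psi$ equal $\Omega^{-1}\Phi_\alpha$, up to an error of total squared norm at most $a^{-2}\Delta^2h$. Since $\omega^{-2}=\frac14(1+\mathcal O(a))$ on $I_a$, Eqs. (21) and (24) give
$$\frac{dN_L}{2\pi}\,w(I_a)=\frac h2\big[1+\mathcal O(a+a^{-2}\Delta)\big],\qquad \frac{dN_L}{2\pi}\,w\big([a,\infty)\setminus I_a\big)\le Ca^{-4}\Delta h.$$
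By (18), $dN_Lf/2\pi=\frac h2[1+\mathcal O(\Delta)]$. We take $a$ to be a small constant times $\varepsilon$, and $\Delta$ a sufficiently small constant times $\varepsilon^5$. This gives the first two bounds in (5). The third follows from $D\le f-w(I_\varepsilon)$, and the Theorem is proved. ∎

The same method gives the opposite result for the chain. There $[T^0,J^0]$ is proportional, on $\mathcal H_0$, to the number of right moves minus the number of left moves. This difference vanishes, because every run of two or more empty sites contributes one of each. Equations (17), (22) and (23) then show that the weight above any fixed positive frequency tends to zero as $V\to\infty$, uniformly in $L$. This agrees with Refs. [6,7].

The fate of the Drude peak thus depends on the dimension. In the doped Hubbard and $t$-$J$ models, absorption below the gap comes from disturbing the spin background. Here the repulsion confines the mobile fermions to bonds, and this produces absorption at $2t\ll V$ with no spin, orbital or lattice degree of freedom. The effect persists down to quarter filling, where the clusters of Ref. [6] were almost purely Drude-like.

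For the manganites, the scope of the result is limited. The threshold $d_0$ supplied by the proof is very large, and the case $d=3$ remains open. Some restriction on $d$ is necessary, since a single wall on the square lattice has energy $-(4/\pi)t$ per hole [9,10], which violates (7) with a small $\kappa$. The line obtained here is also narrow, whereas the observed band is broad, so our result does not contradict the orbital mechanisms [2–5]. It does show that the absence of spin and orbital degrees of freedom cannot by itself exclude strong incoherent absorption below the charge gap.
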